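\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Rts}{\mathfrak{R}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\LG}{\widehat{LG}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\olt}{\overline{\theta}}
\newcommand{\hh}{{\textstyle\frac12}}

\begin{document}

\title[The Verlinde formula for non-simply connected groups]
{A short proof of the Verlinde formula\\ for non-simply connected groups}
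\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alekseev--Meinrenken--Woodward formula for the
$\on{Spin}_c$-index of moduli spaces of flat connections with compact,
connected, semi-simple structure group. The fixed point data are read off
from one Lagrangian subspace.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we re-prove the main result of Alekseev, Meinrenken and
Woodward \cite{AMW0}. It extends Verlinde's formula \cite{Ve}, viewed as an
index formula for moduli spaces of flat connections, to structure groups
$G'=G/\Gamma$ and surfaces with at most one marking. The statement is
Theorem \ref{th:main} below. The hypothesis on the level is printed in
\cite{AMW0} with a factor $2$ missing; Remarks \ref{rem:two} and
\ref{rem:other} explain this and treat the levels concerned.

Formulas of this type were found by Pantev \cite{Pa} for $\on{SO}(3)$ and by
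Beauville \cite{Be} for $\on{PSU}(p)$, $p$ prime, and a general conjecture is
due to Fuchs--Schweigert \cite{FS}. We know of two proofs of Theorem
\ref{th:main}. Both start from the fixed point formula for Hamiltonian loop
group spaces \cite{AMW1}, and in both the work lies in evaluating its terms.
In \cite{AMW0} this is done with a Duistermaat--Heckman argument, two
homotopies of symplectic forms, a calculation in $\on{Spin}(2N)$, and central
extensions of gauge groups over coverings of the surface. Meinrenken
\cite{Me2} treats simple groups at all pre-quantizable levels. He retains part
of that analysis, and brings in Kostant's theory of principal elements, Coxeter
transformations and tori in apposition.

We start from the same fixed point formula, and evaluate it by two
observations. First, commuting elements of a Weyl group always have commuting
lifts, because extremal weight spaces are lines. So each fixed point manifold
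contains a point where the two holonomies of every handle commute. Second, the
tangent space at such a point has an evident invariant Lagrangian subspace, on
which the 2-form is given by an isometry. This yields the volume and the normal
contribution together, in every genus. The line bundles are then constructed
and normalized by computing the areas of a square and a cylinder. None of the
tools listed above is needed, nor is the classification of simple groups. We use
no result of \cite{AMW0}, and the formula for simply connected groups is
obtained as the case $\Gamma=\{e\}$.

Several ideas are borrowed. The overall plan, the description of the fixed
point sets and the reduction to simple factors come from \cite{AMW0}. The
Chern class in the fixed point formula is identified as in \cite{AMW0,KM}. The
pre-quantizable levels were found by Krepski \cite{Kr}. From \cite{Me2} we take
the treatment of descent by a commutator, and the idea of computing phases on an
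invariant maximal torus through the fixed point; we observe that any such torus
will do. For the general theory of commuting elements in compact groups, see
Borel--Friedman--Morgan \cite{BFM}.

\vskip.2in
\begin{center}{\bf Notation.}\end{center}
\vskip.1in

Let $G=\prod_j G_j$ be a product of compact, simply connected simple groups,
with dual Coxeter numbers $c=(c_j)$. Fix a maximal torus $T$, with Weyl group
$W$, integral lattice $\Lambda\subset\t$, weight lattice $\Lambda^*$, roots
$\Rts$, alcove $\Alc$ and half-sum of positive roots $\rho$. Centralizers of
elements of $G$ are connected, and the centralizer of a regular $t\in T$ is
$T$. We write $\chi_\mu$ for the irreducible characters, $^*$ for complex
conjugation, and $|J(t)|^2=\prod_{\alpha\in\Rts}(1-t^\alpha)$.

Let $\Gamma$ be a central subgroup of $G$, with projections
$\Gamma_j\subset G_j$. Put $G'=G/\Gamma$ and
$\Lambda'=\exp^{-1}(\Gamma)\cap\t$. Roots take integer values on $\Lambda'$.

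For $l=(l_j)$, the form $B_l$ is the sum of $l_j$ times the basic inner
products on the $\g_j$, and $B_l^\sharp:\t^*\to\t$ is the associated
isomorphism. Recall that for $x,y\in\t$,
\begin{equation}\label{eq:basic}
B_{2c}(x,y)=\sum_{\alpha\in\Rts}\alpha(x)\alpha(y),\qquad
B_1(\Lambda,\Lambda')\subset\Z .
\end{equation}
The level $k=(k_j)$ consists of positive integers, and $B=B_k$ unless stated
otherwise. We put
\begin{gather*}
\Lambda^*_k=\{\lam\in\Lambda^*\,|\,B_k^\sharp(\lam)\in\Alc\},\qquad
t_\lam=\exp B_{k+c}^\sharp(\lam+\rho),\\
T_{k+c}=B_{k+c}^\sharp(\Lambda^*)/\Lambda .
\end{gather*}
The order of $T_{k+c}$ is the Gram determinant of $\Lambda$, that is, the
square of the $B_{k+c}$-volume of $T$.

Multiplication by $\Gamma$ permutes the conjugacy classes of $G$, and so
defines an affine action on $\Alc$. Let $\Gamma_\lam$ be the stabilizer of
$B_k^\sharp(\lam)$. The action fixes $B_c^\sharp(\rho)$, which is the only
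interior point of $\Alc$ in the invariant set $B_c^\sharp(\Lambda^*_c)$.

\section{Moduli spaces and the fixed point formula}

\subsection{Holonomy manifolds}
Let $\Sigma$ be a compact, connected, oriented surface of genus $h$ with one
boundary circle. Let $\M$ be the space of flat $G$-connections on $\Sigma$,
modulo gauge transformations that are trivial on the boundary. It is a
Hamiltonian $LG$-manifold with proper moment map, and has the following
description \cite[Sections 8, 9]{AMM}. A point is a pair $(m,A)$, where
$m=(a_1,b_1,\ldots,a_h,b_h)\in M=G^{2h}$ and $A$ is a connection on the circle
with holonomy
\[ \Phi(m)=\Phi_1(m)\cdots\Phi_h(m),\qquad \Phi_i(m)=[a_i,b_i]. \]
A loop $g$ acts on $A$ as a gauge transformation and on $m$ through
conjugation by $g(0)$. The moment map is $A$. Since $\M\to M$ is a principal
bundle for the based loop group, $\M$ is connected and simply connected.

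We identify the zero level set in $\M$ with $\Phi^{-1}(e)\subset M$. On
submanifolds of this set, the symplectic form of $\M$ agrees with the 2-form
\begin{equation}\label{eq:om}
\om=\sum_i\om_i+
\hh\sum_i B\big((\Phi_1\cdots\Phi_{i-1})^*\theta,\Phi_i^*\olt\big)
\end{equation}
on $M$. Here $\theta,\olt$ are the left and right Maurer--Cartan forms, and
\[ 2\om_i=B(a_i^*\theta,b_i^*\olt)+B(a_i^*\olt,b_i^*\theta)
+B\big((a_ib_i)^*\theta,(a_i^{-1}b_i^{-1})^*\olt\big). \]
One has $d\om=-\Phi^*\eta$, where $\eta=\frac1{12}B(\theta,[\theta,\theta])$.
By the moment map condition, vectors tangent to the $G$-orbits in the $i$th
factor $G^2$ are $\om_i$-orthogonal to $\ker d\Phi_i$. We write
$\om^{(l)},\eta^{(l)}$ for the forms defined by $B_l$.

The flat connections for $G'$ are the same as those for $G$. Two of them are
related by a $G'$-gauge transformation trivial on the boundary exactly when they
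have the same boundary value and the same holonomies in $G'$. Hence the moduli
space for $G'$ is the Hamiltonian $LG$-manifold
\[ \M'=\M/\Gamma^{2h}, \]
where $\Gamma^{2h}$ acts on $m$ by multiplication. Its holonomy manifold is
$M'=(G')^{2h}$, and $\om$ and the $G$-valued maps $\Phi_i,\Phi$ descend to $M'$.

We use left translations to write tangent vectors to $M$ or $M'$ as
$v=(x_1,y_1,\ldots,x_h,y_h)\in\g^{2h}$.

\begin{lemma}\label{lem:om}
If $d\Phi_i(v)=0$ for all $i$, then for every tangent vector $v'$,
\[ \om(v,v')=\sum_i\big(B(x_i,\Ad_{b_i}y_i')-B(y_i,\Ad_{a_i}x_i')\big). \]
\end{lemma}

\begin{proof}
The second sum in \eqref{eq:om} vanishes on $v$, so we may take $h=1$.
Abbreviate $\Ad_a x$ to $ax$. The forms $(ab)^*\theta$ and
$(ba)^*\theta=-(a^{-1}b^{-1})^*\olt$ take the values $p=b^{-1}x+y$ and
$q=a^{-1}y+x$ on $v$. Thus
\begin{align*}
2\om(v,v')={}&B(x,by')-B(x',by)+B(ax,y')-B(ax',y)\\
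&-B(p,q')+B(q,p').
\end{align*}
Since $\Phi=(ab)(ba)^{-1}$, the hypothesis says $p=q$. The second line
therefore equals
\[ B(p,p')-B(q,q')=B(x,by')+B(x',by)-B(ax,y')-B(ax',y).\qedhere \]
\end{proof}

\subsection{Pre-quantum line bundles}\label{sec:bundles}
A pre-quantum line bundle is a Hermitian line bundle with a connection whose
Chern form is the symplectic form, together with an action of the level $k$
central extension $\LG$ given by Kostant's formula. The action preserves the
connection, and is determined by it since $\LG$ is connected. The space $\M$ has
such a bundle at every integral level \cite[Section 3.3]{MW}.

Two pre-quantum line bundles over $\M'$ differ by a flat bundle. Since
$\pi_1(\M')=\Gamma^{2h}$, the flat bundles are
\[ \C_\phi=(\M\times\C)/\!\sim,\qquad
(\gamma p,z)\sim(p,\phi(\gamma)z), \]
for characters $\phi$ of $\Gamma^{2h}$.

The group $G$ lifts uniquely to $\LG$. If $t\in T$ fixes a point of $\M'$, it
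acts on the fiber there by a scalar. This scalar is constant along paths of
fixed points, because $t$ commutes with parallel transport. At a fixed point
$m\in\Phi^{-1}(e)$ we denote it by $\delta(t,m)$. A pre-quantum line bundle is
called \emph{normalized} if $\delta(t,m)=1$ for all regular $t\in T$ and all
such $m$. This is the property by which \cite[Theorem 4.1]{AMW0} singles out
the bundle belonging to the trivial character.

\subsection{The fixed point formula}
Let $\widehat X$ be any Hamiltonian $LG$-manifold with proper moment map,
pre-quantized at level $k$, and let $(X,\om,\Phi)$ be its holonomy manifold. For
$\mu\in\Lambda^*_k$, let $\chi(\widehat X_\mu)$ be the $\on{Spin}_c$-index of
the symplectic quotient, defined by partial desingularization if the quotient is
singular.

\begin{theorem}[{\cite[Theorem 4.3]{AMW1}}]\label{th:fix}
One has
\[ \chi(\widehat X_\mu)=\frac1{\#T_{k+c}}\sum_{\lam\in\Lambda^*_k}
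\chi_\mu(t_\lam)^*\,|J(t_\lam)|^2\sum_F I_F(t_\lam), \]
where $F$ runs over the components of the fixed point set $X^{t_\lam}$, and
\[ I_F(t)=\zeta_F(t)^{1/2}\int_F
\frac{\hat A(F)\,e^{\frac12c_1(\L_F)}}{\D_\R(\nu_F,t)}. \]
\end{theorem}

The terms are defined in \cite[Sections 2.3, 4.4]{AMW1}. We need the following
general facts about them. For (F2) in this form, see \cite[Section 5]{Me1} and
\cite[Sections 3.2, 3.3]{Me2}.
\begin{enumerate}
\item[(F1)] The form $\om$ is symplectic on $F$ and orients it. If $R$ is the
curvature of an invariant connection on the normal bundle $\nu_F$, then
\[ \D_\R(\nu_F,t)=i^{\on{rank}(\nu_F)/2}\,
{\det}_\R^{1/2}(1-t^{-1}e^{R/2\pi}), \]
with the positive square root.
\item[(F2)] The bundles $\L_F$ are induced by a line bundle over $\widehat X$
at level $2(k+c)$. Accordingly, there is a 2-form $\sigma$ on $X$ with
$d\sigma=-\Phi^*\eta^{(2k+2c)}$ whose pull-back to $F$ represents $c_1(\L_F)$.
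\item[(F3)] At a point $m\in F\cap\Phi^{-1}(e)$ the form $\om$ is
non-degenerate on $T_mX$. Choose a $t$-invariant compatible complex structure,
and let $e^{i\psi_n}$, $0<\psi_n<2\pi$, be the eigenvalues of $t$ other than
$1$. Then
\[ \zeta_F(t)^{1/2}=\delta(t,m)\prod_n e^{i\psi_n/2}. \]
\end{enumerate}

\section{The fixed point data}

\subsection{Fixed point manifolds}\label{sec:fixed}
Let $t\in T$ be regular, and let $\Gamma_t$ be the group of all
$\gamma\in\Gamma$ such that $\gamma t$ is conjugate to $t$. The set
\[ H_\gamma=\{g\in G\,|\,tgt^{-1}=\gamma g\}=\{g\in G\,|\,g^{-1}tg=\gamma t\} \]
is non-empty exactly for $\gamma\in\Gamma_t$. It is then a coset of $T$ in
$N_G(T)$, because $t$ and $\gamma t$ both have centralizer $T$. These cosets
form a subgroup $S_t\subset W$ isomorphic to $\Gamma_t$; in particular $S_t$ is
abelian. The components of $(M')^t$ are therefore
\[ F_\gamma=(H_{\gamma_1}\times\cdots\times H_{\gamma_{2h}})/\Gamma^{2h},
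\qquad\gamma\in\Gamma_t^{2h}. \]
Each is a left translate of $(T/\Gamma)^{2h}$. Tensoring a pre-quantum line
bundle with $\C_\phi$ multiplies $\delta(t,m)$ by $\phi(\gamma)$ for
$m\in F_\gamma\cap\Phi^{-1}(e)$.

In each simple factor, $B_{k+c}^\sharp(\lam+\rho)$ is a convex combination,
with positive coefficients, of $B_k^\sharp(\lam)$ and the $\Gamma$-fixed point
$B_c^\sharp(\rho)$. Hence $t_\lam$ is regular and
$\Gamma_{t_\lam}=\Gamma_\lam$.

\begin{lemma}\label{lem:lifts}
Let $a,b\in N_G(T)$ represent commuting elements $w_1,w_2\in W$.
\begin{enumerate}
\item[(a)] If $\beta\in\Lambda^*$ is fixed by $w_1$ and $w_2$, then
$[a,b]^\beta=1$.
\item[(b)] The elements $w_1,w_2$ have commuting representatives.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the irreducible representation with extremal weight $\beta$, the
$\beta$-weight space is a line. Both $a$ and $b$ preserve it, so $[a,b]\in T$
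acts trivially on it.

(b) For $x,y\in\t$,
\[ [a\exp x,\,b\exp y]=\exp\big((1-w_2)w_1x-(1-w_1)w_2y\big)\,[a,b]. \]
These commutators fill the coset $T_0[a,b]$, where $T_0$ is the subtorus with
Lie algebra $(1-w_1)\t+(1-w_2)\t$. A character of $T$ that is trivial on $T_0$
is fixed by $w_1$ and $w_2$, so it is trivial on $[a,b]$ by (a). Thus
$[a,b]\in T_0$, and the coset contains $e$.
\end{proof}

Call a point $m$ of $M$ or $M'$ \emph{split} if $\Phi_i(m)=e$ for all $i$. By
Lemma \ref{lem:lifts}, every $F_\gamma$ contains a split point.

\subsection{A Lagrangian subspace}

\begin{lemma}\label{lem:lag}
Let $m\in M'$ be a split point fixed by $t$. There is a $t$-invariant subspace
$\ell\subset T_mM'$, isomorphic to $\g^h$ as a representation of $t$, which is
annihilated by all $d\Phi_i$ and is isotropic for every $\om^{(l)}$.
\end{lemma}

\begin{proof}
Consider the $i$th pair $(a,b)$. Let $\k\subset\g$ be the subspace fixed by
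$\Ad_a$ and $\Ad_b$. The tangent space to the orbit of $(a,b)$ is
\[ \{(\Ad_a^{-1}\xi-\xi,\ \Ad_b^{-1}\xi-\xi)\,|\,\xi\in\g\}
\subset\k^\perp\oplus\k^\perp . \]
Let $\ell_i$ be its direct sum with $\k\oplus0$. Since $\Ad_t$ commutes with
$\Ad_a$ and $\Ad_b$, the space $\ell_i$ is $t$-invariant and isomorphic to
$\g/\k\oplus\k\cong\g$. The orbit and the set $a\exp(\k)\times\{b\}$ consist of
commuting pairs, so $\ell_i\subset\ker d\Phi_i$. Hence the orbit directions are
$\om_i$-orthogonal to $\ell_i$. By Lemma \ref{lem:om}, $\k\oplus0$ is isotropic,
so $\ell_i$ is isotropic. Finally put $\ell=\bigoplus_i\ell_i$, and note that
the second sum in \eqref{eq:om} vanishes on $\ell$.
\end{proof}

\subsection{Evaluation of the contributions}

\begin{proposition}\label{prop:contrib}
Suppose $\M'$ is pre-quantized at level $k$. Let $t=t_\lam$, let $F$ be a
component of $(M')^t$, and let $m\in F$ be a split point. Then
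\[ I_F(t)=\frac{\delta(t,m)}{|J(t)|^{2h}}\
\frac{(\#T_{k+c})^h}{(\#\Gamma)^{2h}}. \]
\end{proposition}

\begin{proof}
Left translation gives $t$-equivariant trivializations $TF=F\times\t^{2h}$ and
$\nu_F=F\times(\g/\t)^{2h}$. So $\hat A(F)=1$ and
$\D_\R(\nu_F,t)=\prod_n2i\sin(\psi_n/2)$. The form $\sigma-2\om^{(k+c)}$ is
closed by (F2), and hence exact because $H^2(M',\R)=0$. With (F3) we obtain
\[ I_F(t)=\frac{\delta(t,m)}{\prod_n(1-e^{-i\psi_n})}\int_F\exp\om^{(k+c)} . \]

The subspace $\ell$ of Lemma \ref{lem:lag} is Lagrangian, hence a real form for
the complex structure in (F3). Thus $T_mM'\cong\g^h\otimes\C$ as a complex
representation of $t$. The $e^{i\psi_n}$ are therefore the numbers $t^\alpha$,
$\alpha\in\Rts$, each taken $h$ times, and the denominator is $|J(t)|^{2h}$.

For the integral, let $l$ be any tuple of positive numbers and write
$\om^{(l)}_m(v,v')=B_l(Cv,v')$. The operator $C$ commutes with $t$, so it
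preserves $T_mF$. It is isometric on $\ell$ by Lemma \ref{lem:om}, and
$C\ell\perp\ell$ since $\ell$ is isotropic. The fixed subspace
$\ell^t\cong\t^h$ has half the dimension of $T_mF$. An orthonormal basis of
$\ell^t$ and its image under $C$ thus form an orthonormal basis of $T_mF$, in
which $\om^{(l)}$ has the matrix
\[ \begin{pmatrix}0&1\\-1&*\end{pmatrix}. \]
Its determinant is $1$, so the Liouville and Riemannian densities of $F$ agree
at $m$. They then agree everywhere. Indeed, $\om^{(l)}|_F$ has constant
coefficients in the left trivialization, since $\Ad_{a_i},\Ad_{b_i}$ act on
$\t$ by Weyl group elements that are constant along $F$. By continuity, the
orientation defined by $\om^{(l)}$ is independent of $l$. So the integral is
the $B_{k+c}$-volume of $(T/\Gamma)^{2h}$, namely
$(\#T_{k+c})^h/(\#\Gamma)^{2h}$.
\end{proof}

\section{Pre-quantization of $\M'$}

Proposition \ref{prop:contrib} already gives the index formula for a normalized
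line bundle and its twists. In this section we show that such a bundle exists.

\begin{theorem}\label{th:line}
At any level, $\M'$ has at most one normalized pre-quantum line bundle up to
isomorphism. It has one if each $k_j$ is divisible by
$\gcd(2c_j,(\#\Gamma_j)^2)$.
\end{theorem}

We now write points of $M$ as pairs $(a,b)\in G^h\times G^h$. The
\emph{axes} are $G^h\times\{e\}$ and $\{e\}\times G^h$, or their images in
$M'$. They consist of split points, and are isotropic by Lemma \ref{lem:om}. If
$U\subset G^h$ is a maximal torus, then $U\times U$ also consists of split
points, and on it
\begin{equation}\label{eq:flat}
\om\big((x,y),(x',y')\big)=B(x,y')-B(y,x').
\end{equation}

\subsection{Descent from $\M$}

\begin{proposition}\label{prop:descent}
The space $\M'$ is pre-quantizable if and only if $B$ is integer-valued on
$\Lambda'$. In that case it has a pre-quantum line bundle $L_0$ with trivial
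holonomy along both axes.
\end{proposition}

\begin{proof}
For $u,v\in(\Lambda')^h$, the square $(\exp ru,\exp sv)$, $0\le r,s\le1$, has
area $B(u,v)$ by \eqref{eq:flat}. It closes up to a torus in $\M'$, so the
condition is necessary.

Conversely, let $L\to\M$ be the pre-quantum line bundle. As $\M$ is simply
connected, each element of $\Gamma^{2h}$ lifts to an automorphism of $L$
preserving the metric and connection, uniquely up to a scalar. The lifts
commute with $\LG$ by Kostant's formula. The axes in $M$ are isotropic and simply
connected, so $L$ has a non-zero parallel section over each. Let
$\Gamma^h\times\{e\}$ and $\{e\}\times\Gamma^h$ act by the lifts that fix the
section over the corresponding axis.

Compose the lifts of $(\exp u,e)$ and $(e,\exp v)$ in the two possible orders.
On the fiber at $(e,e)$, the results are the parallel transports along the two
halves of the boundary of the square. These agree when $B(u,v)\in\Z$. The two
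actions then commute, and we put $L_0=L/\Gamma^{2h}$.
\end{proof}

\subsection{The phase factor}
Suppose $(a,b)\in M$ is split and its image $m\in M'$ is fixed by $t$. Then
$a,b$ lie in a maximal torus $U\subset G^h$ normalized by $t$. To see this, let
$K$ be the identity component of their common centralizer, which $t$
normalizes. The centralizer of $a$ is connected, so some maximal torus of $G^h$
contains both $a$ and $b$. Hence $K$ has maximal rank and $a,b$ are central
elements of $K$, so they lie in every maximal torus of $K$. Finally, any
automorphism of $K$ preserves some maximal torus. This standard fact follows
from the Lefschetz theorem, since the manifold of maximal tori has the rational
cohomology of a point.

\begin{lemma}\label{lem:phase}
For any such $U$, write $a=\exp x$ and $b=\exp y$ with $x,y\in\on{Lie}(U)$, and
put $u=\Ad_tx-x$. Then $\exp u\in\Gamma^h$, and for the bundle $L_0$,
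\[ \delta(t,m)=e^{-2\pi iB(u,y)}. \]
\end{lemma}

\begin{proof}
We have $\exp u=tat^{-1}a^{-1}\in\Gamma^h$. Now work in $M'$. The parallel
sections of $L_0$ over an axis form a one-dimensional representation of $G$,
which must be trivial. So $t$ acts trivially on the fiber at the fixed point
$(e,b)$. The path $(\exp rx,b)$ joins this point to $m$, and $t$ carries it to
the path $(\exp r(x+u),b)$. Hence $\delta(t,m)$ is the holonomy of the loop
going out along the second path and back along the first.

Within the isotropic torus $(U/\Gamma^h)\times\{b\}$, this loop is homotopic to
$(\exp ru,b)$. The cylinder $(\exp ru,\exp sy)$ joins the latter to a loop in an
axis, and has area $B(u,y)$. The formula follows from Stokes' theorem.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $S\subset W$ be a subgroup. Suppose $u\in\Lambda'$ and $y\in\t$ satisfy
$\sum_{w\in S}wu=0$ and $wy-y\in\Lambda'$ for all $w\in S$. Then
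$B_{2c}(u,y)\in\Z$.
\end{lemma}

\begin{proof}
Break up $B_{2c}(u,y)=\sum_\alpha\alpha(u)\alpha(y)$ according to the
$S$-orbits of roots. On each orbit $\alpha(y)$ is constant modulo $\Z$, while
the $\alpha(u)$ are integers with sum zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
For $t=\exp B_c^\sharp(\rho)$ we have $\Gamma_t=\Gamma$. So every $F_\gamma$
occurs, and meets $\Phi^{-1}(e)$. If $L$ and $L\otimes\C_\phi$ are both
normalized, it follows that $\phi=1$. This proves uniqueness.

The space $\M'$ covers the product of the moduli spaces for the groups
$G_j/\Gamma_j$, and a product of normalized bundles pulls back to a normalized
bundle. For existence we may therefore assume that $G$ is simple. Put
$N=\#\Gamma$. Then $B$ is an integer combination of $B_{2c}$ and $B_{N^2}$. Both
are integer-valued on $\Lambda'$ by \eqref{eq:basic}, since
$N\Lambda'\subset\Lambda$. Thus $L_0$ exists. We show that it is normalized. Let
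$t=\exp\xi\in T$ be regular.

\emph{Split points.} In the notation of Lemma \ref{lem:phase}, it suffices to
show that $B_{2c}(u,y)$ and $B_{N^2}(u,y)$ are integers. For the first, apply
Lemma \ref{lem:roots} to the maximal torus $U$ of $G^h$, with $S$ generated by
$\Ad_t$. For the second, note that $a^N$ and $b^N$ commute with $t$, so
$(a^N,b^N)\in T^{2h}$. Lemma \ref{lem:phase}, applied to $\M$ at level $1$,
shows that $t$ acts on the fiber at this point by $e^{-2\pi iB_1(Nu,Ny)}$. But
$T^{2h}$ is a connected set of fixed points in the zero level set, and it
contains $(e,e)$, where $t$ acts trivially. Hence $B_{N^2}(u,y)\in\Z$.

\emph{Other points.} Let $m_1\in F_\gamma\cap\Phi^{-1}(e)$. Choose a path $m_r$
in $F_\gamma$ from a split point $m_0$ to $m_1$. Write $\Phi(m_r)=\exp v_r$
with a path $v_r\in\t$ starting at $0$, and put $v=v_1\in\Lambda$. Viewing
$v_r$ as a constant connection, we get a path of fixed points $(m_r,v_r)$ in
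$\M'$. Its end point is the image of $(m_1,0)$ under the loop
$s\mapsto\exp(-sv)$. The commutator of this loop with $t$ in $\LG$ is
$e^{\pm2\pi iB(v,\xi)}$ (see \cite[Chapter 4]{PS} or
\cite[Proposition 4.1]{AMW1}). So it remains to check that $B(v,\xi)\in\Z$.

Take $S=S_t$. Its order divides $N$, and $w\xi-\xi\in\Lambda'$ for $w\in S$.
For an $S$-invariant weight $\beta$, Lemma \ref{lem:lifts}(a) gives
$\beta(v_r)\in\Z$ for all $r$, so that $\beta(v)=0$. These weights span
$(\t^*)^S$, whence $\sum_{w\in S}wv=0$. Now $B_{2c}(v,\xi)\in\Z$ by Lemma
\ref{lem:roots}. Also $B_{N^2}(v,\xi)\in\Z$, because
\[ \#S\cdot B_1(v,\xi)=\sum_{w\in S}B_1(v,\xi-w\xi)\in\Z \]
by \eqref{eq:basic}.
\end{proof}

\section{The Verlinde formula}

\begin{theorem}[{\cite[Theorem 5.1]{AMW0}}]\label{th:main}
Suppose each $k_j$ is a positive multiple of $\gcd(2c_j,(\#\Gamma_j)^2)$, or
more generally that $\M'$ has a normalized pre-quantum line bundle at level $k$.
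Pre-quantize $\M'$ by the tensor product of that bundle with $\C_\phi$, where
$\phi$ is any character of $\Gamma^{2h}$. Then for all $\mu\in\Lambda^*_k$,
\begin{equation}\label{eq:main}
\chi(\M'_\mu)=\frac{(\#T_{k+c})^{h-1}}{(\#\Gamma)^{2h}}
\sum_{\lam\in\Lambda^*_k}\epsilon(\phi,\lam)\,
\frac{(\#\Gamma_\lam)^{2h}}{|J(t_\lam)|^{2h-2}}\,\chi_\mu(t_\lam)^*,
\end{equation}
where $\epsilon(\phi,\lam)$ is $1$ if $\Gamma_\lam^{2h}\subset\ker\phi$ and
$0$ if not.
\end{theorem}

\begin{proof}
Under the divisibility condition, the normalized bundle exists by Theorem
\ref{th:line}. By Section \ref{sec:fixed}, the fixed point manifolds of
$t_\lam$ are the $F_\gamma$ with $\gamma\in\Gamma_\lam^{2h}$, and each contains
a split point $m_\gamma$. For any pre-quantum line bundle, Theorem \ref{th:fix}
and Proposition \ref{prop:contrib} give
\begin{equation}\label{eq:general}
\chi(\M'_\mu)=\frac{(\#T_{k+c})^{h-1}}{(\#\Gamma)^{2h}}
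\sum_{\lam\in\Lambda^*_k}\frac{\chi_\mu(t_\lam)^*}{|J(t_\lam)|^{2h-2}}
\sum_{\gamma\in\Gamma_\lam^{2h}}\delta(t_\lam,m_\gamma).
\end{equation}
For the bundle in the theorem, $\delta(t_\lam,m_\gamma)=\phi(\gamma)$. The inner
sum is then $\epsilon(\phi,\lam)(\#\Gamma_\lam)^{2h}$.
\end{proof}

\begin{remark}[The condition on the level]\label{rem:two}
In \cite[Theorem 5.1]{AMW0} the condition is printed with $c_j$ in place of
$2c_j$, although the line bundles are taken from \cite[Theorem 4.1]{AMW0}, which
has $2c_j$. The factor $2$ cannot be omitted. For $G'=\on{SO}(3)$, $k=2$, $h=1$
and $\mu=0$, the right side of \eqref{eq:main} is $3/2$ for trivial $\phi$ and
$1/2$ otherwise, so it is not an index. Theorem \ref{th:main} covers every level
at which the normalized bundle exists, and hence every level at which the
labeling of line bundles by characters in \cite{AMW0} is defined.
\end{remark}

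\begin{remark}[The remaining levels]\label{rem:other}
The proof also gives the index at all other pre-quantizable levels. By
\eqref{eq:basic}, $B_c$ is integer-valued on $\Lambda'$, so the pre-quantizable
levels include all those allowed by the printed condition. Every pre-quantum
line bundle has the form $L_0\otimes\C_\phi$, and by Lemma \ref{lem:phase} its
index is \eqref{eq:general} with
\[ \delta(t_\lam,m_\gamma)=\phi(\gamma)\,e^{-2\pi iB(u,y)}, \]
where $u,y$ are attached to $m_\gamma$ as in that lemma. For simple groups,
\cite{Me2} expresses these phases in terms of a Coxeter element.

In the example of Remark \ref{rem:two}, only the middle weight has
$\Gamma_\lam\neq\{e\}$. Three of its four fixed point manifolds meet an axis,
where the exponential is $1$. On the fourth we can take $a=b$, with $x=y$ a
quarter of a coroot and $u=-2x$, so the exponential is $-1$. The index is then
$1$ for three of the characters $\phi$ and $0$ for the fourth.
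\end{remark}

\end{document}
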